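# Solitons and radiation in Fordy–Kulish models and the spinor Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable three-component model of a spinor Bose–Einstein condensate (BEC) is studied together with the matrix nonlinear Schrödinger equation of any size. For every initial datum in $H^{1,1}$ we find the long-time asymptotics, with error $O(t^{-3/4})$, along every ray that avoids the spectral singularities. No assumption is made on the number, multiplicities or velocities of the eigenvalues. The solution resolves into dressed solitons and radiation with a matrix-valued logarithmic phase. In the absence of spectral singularities these waves are the factors of a velocity-ordered Potapov product for the transmission matrix, and they determine the solution uniquely.

## 1. Introduction

At the integrable value of the couplings, an elongated condensate of atoms with hyperfine spin $F=1$ obeys the system [1]
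$$
\begin{aligned}
&i\partial_t\Phi_{\pm1}+\partial_x^2\Phi_{\pm1}+2(|\Phi_{\pm1}|^2+2|\Phi_0|^2)\Phi_{\pm1}+2\bar\Phi_{\mp1}\Phi_0^2=0,\\
&i\partial_t\Phi_0+\partial_x^2\Phi_0+2(|\Phi_1|^2+|\Phi_0|^2+|\Phi_{-1}|^2)\Phi_0+2\bar\Phi_0\Phi_1\Phi_{-1}=0 .
\end{aligned}\tag{1}
$$
This is the case $q=\begin{pmatrix}\Phi_1&\Phi_0\\ \Phi_0&\Phi_{-1}\end{pmatrix}$ of the equation
$$
iq_t+q_{xx}+2qq^\dagger q=0,\qquad q(x,t)\in\mathbb C^{m\times n}.\tag{2}
$$
Its linear reductions include the Fordy–Kulish models [2] of all four classical series.

Atanasov, Gerdjikov, Grahovski and Kostov [3] obtained three types of one-soliton solutions of (1) by dressing the zero potential. Multisoliton and multiple-pole solutions are given in [4, 5]. A general initial state also contains radiation, which changes the solitons that emerge from it.

For the scalar equation the long-time behaviour goes back to Zakharov and Manakov [6], Its [7], and Deift and Zhou [8]. With solitons present, the error $O(t^{-3/4})$ was reached in [9] by the $\bar\partial$-method of [10]. Huang, Ling and Su [11] did the same for the Manakov system, assuming simple eigenvalues and no spectral singularities. Steepest descent was applied to (1) by Geng, Wang and Chen [12] and, with solitons, by Tian and Tong [13].

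To our knowledge, the multicomponent formulas obtained in this way carry a single scalar logarithmic phase. This is correct when the reflection coefficient has rank one. Section 3.6 shows that no such formula can hold for general solutions of (1). Mass exchange on the time scale $\ln t$ is known for small solutions of cubic systems [14, 15].

Our aim is to solve the asymptotic problem for (2) with data of any size, reflection coefficient of any rank and arbitrary discrete spectrum. We borrow the parabolic cylinder model from [7, 8] and the use of non-analytic extensions from [9, 10]. We combine them with a factorization of contractive matrix functions in the spirit of Potapov and Ginzburg [16, 17], and with an a priori bound on the Jost solutions that replaces small-norm theory.

## 2. The spectral problem: bounds, factorization and dressing

### 2.1. Jost solutions

We assume $q(\cdot,0)\in H^{1,1}$, that is, $q,q_x,xq\in L^2$. As in the scalar case [18], the solution is global, depends continuously on the data in $H^{1,1}$, preserves the Schwartz class, and satisfies $\|xq(t)\|_2=O(1+|t|)$. We write $|\cdot|$ for the operator norm.

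The Lax operator is
$$
i\psi_x+(Q-\lambda J)\psi=0,\qquad Q=\begin{pmatrix}0&q\\ q^\dagger&0\end{pmatrix},\qquad J=\mathrm{diag}(1_m,-1_n).
$$
Let $\phi=(\phi^+,\phi^-)$ and $\psi=(\psi^-,\psi^+)$ be the Jost solutions, asymptotic to $e^{-i\lambda Jx}$ at $-\infty$ and $+\infty$ respectively. For $\operatorname{Im}\lambda\ge0$ put
$$
f=\phi^+(\lambda)e^{i\lambda x},\quad g=\psi^+(\lambda)e^{-i\lambda x},\quad h=\psi^-(\bar\lambda)e^{i\bar\lambda x},\quad k=\phi^-(\bar\lambda)e^{-i\bar\lambda x},
$$
and $X=(f,g)$. Then $f,g,h^\dagger,k^\dagger$ are holomorphic in $\mathbb C_+$. The standard relations [19] read
$$
h^\dagger g=0,\quad k^\dagger f=0,\quad h^\dagger f=a(\lambda),\quad k^\dagger g=c(\lambda),\quad \det X=\det a=\det c.\tag{3}
$$
The transmission matrices $a=X_{11}|_{x=+\infty}$ and $c=X_{22}|_{x=-\infty}$ are integrals of motion. Moreover $X\to1$ as $\lambda\to\infty$, and $q=2\lim\lambda X_{12}$ along vertical lines.

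The subscript $0$ will denote values at $x=t=0$. We have
$$
X=E\,X_0\,e^{i\theta J},\qquad \theta=\lambda x+2\lambda^2t,\tag{4}
$$
where $E(x,t,\lambda)$ is entire in $\lambda$, has determinant $1$ and is unitary on $\mathbb R$. For Schwartz data, $E$ is the fundamental solution of the Lax pair. For $H^{1,1}$ data, take Schwartz approximations. Their matrices $E$ converge on large circles by (4) and the symmetry $E(\bar\lambda)=E(\lambda)^{\dagger-1}$, and hence inside the circles too.

The basic a priori bound is
$$
|f|,\ |g|,\ |h|,\ |k|\le1\qquad\text{for all }x,\ t\text{ and }\operatorname{Im}\lambda\ge0 .\tag{5}
$$
Indeed, $\partial_x(f^\dagger f)=-4\operatorname{Im}\lambda\,X_{21}^\dagger X_{21}\le0$, and $f^\dagger f=1$ at $x=-\infty$. The other three cases are analogous.

We also need regularity in $\lambda$. The $j$-th term of the Volterra series for $g_0$ is an integral over $0<y_1<\dots<y_j$ with the exponential $e^{2i\lambda y}$, where $y=y_j-y_{j-1}+\dots\in[0,y_j]$. By Minkowski's inequality it equals $\int_0^\infty K_j(y)e^{2i\lambda y}dy$ with
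$$
\|(1+y)K_j\|_2\le \frac{\|q\|_1^{j-1}}{(j-1)!}\,\|(1+|x|)q\|_2 .
$$
The same applies to $f_0,h_0,k_0$. Hence these four functions are uniformly $\frac12$-Hölder, and on $\mathbb R$ they differ from constants by $L^2$ functions. Their gradients are $O((\operatorname{Im}\lambda)^{-1/2})$ and are uniformly bounded in $L^2$ on horizontal lines. If $xq(\cdot,0)\in L^1$, the gradients are also bounded.

These four matrices have full rank everywhere, including at $\lambda=\infty$, so their Gram matrices have bounded inverses. Define, in the whole closed half-plane,
$$
b=(g_0^\dagger g_0)^{-1}g_0^\dagger f_0,\quad \tilde b=(f_0^\dagger f_0)^{-1}f_0^\dagger g_0,\quad \hat h=h_0(h_0^\dagger h_0)^{-1},\quad \hat k=k_0(k_0^\dagger k_0)^{-1}.
$$
By (3) we have the orthogonal decompositions
$$
f_0=\hat h\,a+g_0b,\qquad g_0=\hat k\,c+f_0\tilde b .\tag{6}
$$
On $\mathbb R$ the matrices $(h,g)$ and $(f,k)$ are unitary. There $b\in L^2$ is the usual scattering coefficient, and
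$$
\tilde b=b^\dagger,\qquad a^\dagger a=1-b^\dagger b,\qquad c^\dagger c=1-bb^\dagger .
$$
Applying $\bar\partial=\partial/\partial\bar\lambda$ to (6) gives
$$
\bar\partial b=w\,a,\qquad \bar\partial\tilde b=\tilde w\,c,\qquad w=O(|\nabla h_0|),\quad \tilde w=O(|\nabla k_0|).\tag{7}
$$
The right factors $a$ and $c$ in (7) will cancel all singularities that lie away from the ray of observation.

### 2.2. Cutting the transmission matrices at a given velocity

A *Schur function* is a holomorphic square matrix $F$ on $\mathbb C_+$ with $|F|\le1$ and $\det F\not\equiv0$. By (3) and (5), $a$ and $c$ are Schur functions. We shall often use that a contraction with unimodular determinant is unitary.

The real zeros of $\det a$ are the *spectral singularities*. They form a compact set $\Sigma$ of measure zero. The eigenvalues, which are the zeros in $\mathbb C_+$, are bounded and can accumulate only at $\Sigma$.

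The function $\det a$ is the product of a Blaschke product, a singular inner function with measure on $\Sigma$, and an outer function. For a Borel set $\Omega\subset\overline{\mathbb C}_+$, let $d_\Omega$ be the part of this product formed from the zeros, the singular measure and the boundary values of $\ln|\det a|$ in $\Omega$.

**Lemma 1.** *Let $F$ be a Schur function with $\det F=d_{\Omega_1}$, and let $\Omega\subset\Omega_1$. Then $F=F'F_\Omega$ with Schur factors and $\det F_\Omega=d_\Omega$. The factor $F_\Omega$ is unique up to a constant unitary matrix on the left.*

Determinants are understood here up to unimodular constants. Statements of this kind belong to [16, 17]. We give a proof from the inner–outer factorization and the Wiener–Masani and Beurling–Lax theorems [20].

*Proof.* Let $\delta$ and $\delta'$ be the inner parts of $d_\Omega$ and $\det F/d_\Omega$. They are coprime. Since $\ln|\det F|$ is Poisson integrable, there is an outer Schur function $O$ with $O^\dagger O=F^\dagger F$ on $\Omega\cap\mathbb R$ and $O^\dagger O=1$ on the rest of $\mathbb R$. The function $FO^{-1}$ is of Smirnov class and contractive on $\mathbb R$, so it is a Schur function. Write it as $O'\Theta$, with $O'$ outer and $\Theta$ inner. Then $\det\Theta=\delta\delta'$.

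In the Hardy space $H^2$ of row vectors, the closure of $H^2\Theta+\delta H^2$ equals $H^2\Theta''$ for some inner $\Theta''$. Thus $\Theta=\Theta'\Theta''$ with $\Theta'$ inner, and $\det\Theta''$ divides a power of $\delta$. Since $\delta\delta'=\mathrm{adj}(\Theta)\Theta$, we have $\delta'H^2\Theta''\subset H^2\Theta$. So $\det\Theta'$ divides a power of $\delta'$. Therefore $\det\Theta''=\delta$, and we take $F_\Omega=\Theta''O$.

If also $F=G'G_\Omega$, put $M=G_\Omega F_\Omega^{-1}=G'^{-1}F'$. Both $\delta M$ and $\delta'M$ are of Smirnov class, hence so is $M$. The two expressions show that $M$ is unitary almost everywhere on $\mathbb R$. The same holds for $M^{-1}$, so $M$ is a unitary constant. ∎

For real $\xi\notin\Sigma$ we set
$$
A_\xi=a_{\{\operatorname{Re}\lambda>\xi\}},\qquad C_\xi=c_{\{\operatorname{Re}\lambda<\xi\}} .\tag{8}
$$

Uniform estimates require a local variant. Fix $\mu\in\mathbb R\setminus\Sigma$, and let $Z$ be the finite, possibly empty, set of eigenvalues with real part $\mu$. Choose $\eta>0$ such that $\operatorname{Im}Z>2\eta$ and the closed half-strip $|\operatorname{Re}\lambda-\mu|\le2\eta$ contains no other zeros of $\det a$. For $|\xi-\mu|\le\eta/8$ put
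$$
A=a_{\{\operatorname{Re}\lambda>\xi\}\setminus Z},\qquad C=c_{\{\operatorname{Re}\lambda<\xi\}\setminus Z},\qquad \Delta=\mathrm{diag}(A,C),\qquad z=\lambda-\xi .
$$
These factors agree with (8) if $Z=\emptyset$ or $\xi=\mu$. All constants below are uniform in $\xi$. For large $|\mu|$ we take $\eta=1$, and the constants are then uniform in $\mu$ too.

We have $\det a=d_Z\det A\det C$. In the half-strip and outside a large disc, both $|\det A|$ and $|\det C|$ are at least $|\det a/d_Z|\ge\text{const}>0$. To the left of the strip, $\det A$ is holomorphic up to $\mathbb R$, has no zeros and is unimodular on $\mathbb R$. The same holds for $\det C$ to the right. By the minimum principle,
$$
A^{-1}\text{ is bounded for }\operatorname{Re}z\le\eta,\qquad C^{-1}\text{ is bounded for }\operatorname{Re}z\ge-\eta,\tag{9}
$$
and both are bounded near infinity.

Define Hermitian matrices $\nu,\nu'\ge0$ by $e^{-2\pi\nu}=a^\dagger a(\xi)$ and $e^{-2\pi\nu'}=c^\dagger c(\xi)$. Powers are taken with principal branches.

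**Lemma 2.** *The factors $A$ and $C$ have unitary nontangential limits at infinity, which we normalize to $1$. There are unitary matrices $U,V$ such that, for $|\operatorname{Re}z|\le\operatorname{Im}z$,*
$$
A=\big(U+O(|z|^{1/2})\big)(-z)^{-i\nu},\qquad C=\big(V+O(|z|^{1/2})\big)z^{i\nu'}.\tag{10}
$$
*If $xq(\cdot,0)\in L^1$, the errors are $O(|z|\ln(2+1/|z|))$.*

*Proof.* By *reflection* of a function $H$ we mean its extension $H(\bar\lambda)=H(\lambda)^{\dagger-1}$. Its jump across $\mathbb R$ is $j=H^{\dagger-1}(H^\dagger H-1)$.

Take $H=A(-z)^{i\nu}$. It is bounded, and so is its inverse for $|z|<\eta$. On $\mathbb R$ we have $A^\dagger A=1$ for $z<0$ and $A^\dagger A=a^\dagger a$ for $z>0$. Also $(-z)^{i\nu}=z^{i\nu}e^{\pi\nu}$ for $z>0$. Hence $j(s)=O(|s|^{1/2})$.

In the disc $|z|<\eta$, the reflected $H$ is the Cauchy integral of $j$ plus a Cauchy integral of a bounded function over the circle. In the two nontangential sectors, the first integral differs from its value at $0$ by
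$$
O\Big(\int\frac{|s|^{1/2}\,|z|\,ds}{|s|(|s|+|z|)}\Big)=O(|z|^{1/2}).
$$
So the limits $U$ from above and $U^{\dagger-1}$ from below exist and coincide. If $j(s)=O(|s|)$, the same integral gives the improved error.

At infinity we apply this argument to $H=A$ in the variable $-1/\lambda$. The jump is $O(|b|^2)$, so dominated convergence gives the limit. The factor $C$ is treated in the same way. ∎

Next we vary the cut. Suppose that $\Omega_1\setminus\Omega$ contains no eigenvalues and meets $\mathbb R$ in an interval $I$ at positive distance from $\Sigma$. By Lemma 1, $a_{\Omega_1}=Ga_\Omega$, where $G$ is a Schur function with bounded inverse and $G(\infty)=1$. The jump of its reflection is $O(|b|^2)$ and is supported in $I$. Cauchy's formula gives
$$
G(\lambda)=1+O\Big(\int_I\frac{|b(s)|^2\,ds}{|s-\lambda|}\Big),\tag{11}
$$
and likewise for $c$. Compare (10) for two cuts $\xi,\xi'$ at the point $z=i|\xi-\xi'|^{2/3}$. Then (11) shows that $U$ and $V$ are $\frac13$-Hölder functions of $\xi$ for $|\xi-\mu|\le\eta/8$.

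Finally, put
$$
B=a_{\{\operatorname{Re}\lambda>\xi\}\cup Z}\,A^{-1},\qquad B'=c_{\{\operatorname{Re}\lambda<\xi\}\cup Z}\,C^{-1}.
$$
These are rational Schur functions with determinant $d_Z$, normalized to $1$ at infinity. They relate the two kinds of factors:
$$
(A_\xi,C_\xi)=(BA,\,C)\ \text{ for }\xi<\mu,\qquad (A_\xi,C_\xi)=(A,\,B'C)\ \text{ for }\xi>\mu .\tag{12}
$$
For $\xi=\mu$ we write $B_\mu$, $B'_\mu$ and $\Delta_\mu$.

### 2.3. Dressing factors

A *dressing factor* is a rational Schur function $u=1+u^{(1)}/\lambda+\dots$ with $\det u=d_Z$. Surround the points of $Z$ by small disjoint discs of radius at most $\eta/8$. Call a matrix *regular* if it is holomorphic and invertible on these discs.

Let $F$ be holomorphic on the discs, with $\det F/d_Z$ regular. There is a unique dressing factor $u=u[F]$ such that $Fu^{-1}$ is regular. To construct it, divide $F$ on the right by
$$
1+\Big(\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}-1\Big)\Pi,\tag{13}
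$$
where $\Pi$ is the orthogonal projector onto $\ker F(\lambda_j)$, and repeat. Uniqueness follows from reflection and Liouville's theorem.

We define the *outgoing soliton* of velocity $-4\mu$ by
$$
u_\mu=u\big[X_0\Delta_\mu^{-1}e^{i\theta J}\big],\qquad S_\mu(x,t)=2\,(u^{(1)}_\mu)_{12}.\tag{14}
$$
This is a Zakharov–Shabat dressing of the zero potential [21]. Indeed, $u_\mu e^{-i\theta J}$ differs from a matrix independent of $x,t$ by a regular left factor. Its logarithmic derivatives in $x$ and $t$ are therefore polynomials in $\lambda$, and $S_\mu$ solves (2). It may be a single soliton, a breather or a multiple-pole solution.

All dressing factors have a common denominator and uniformly bounded numerators. We write $u=u'+O(\varepsilon)$ when the coefficients of the numerators differ by $O(\varepsilon)$. Let $\mathcal C$ consist of the boundaries of the discs and their mirror images, oriented counterclockwise.

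**Lemma 3.** *Let $u,u'$ be dressing factors. Suppose $uKu'^{-1}$ is regular and $K=1+O(\varepsilon)$ on the boundaries of the discs. Extend $K$ to $\mathcal C$ by reflection. Then, for small $\varepsilon$, $u=u'+O(\varepsilon)$ and*
$$
u^{(1)}-u'^{(1)}=-\frac1{2\pi i}\oint_{\mathcal C}u'(K-1)u'^{-1}\,ds+O(\varepsilon^2).\tag{15}
$$

*Proof.* The function $uKu'^{-1}$ is holomorphic inside $\mathcal C$, while $uu'^{-1}$ is holomorphic outside. So, for $\lambda$ outside $\mathcal C$,
$$
uu'^{-1}(\lambda)=1+\frac1{2\pi i}\oint_{\mathcal C}\frac{u(K-1)u'^{-1}(s)}{s-\lambda}\,ds .
$$
Dressing factors and their inverses are uniformly bounded on $\mathcal C$. This gives $u=u'+O(\varepsilon)$, and the coefficient of $1/\lambda$ gives (15). ∎

**Lemma 4.** *Let $y=x+4\mu t$ and $t\ge1$, and regard $\xi$ as an independent parameter. For some integer $p$,*
$$
u\big[X_0\Delta^{-1}e^{i\theta J}\big]=O\big((t+|y|)^pe^{-4\eta|y|}\big)+\begin{cases}\mathrm{diag}(B,1),&y\ge0,\\ \mathrm{diag}(1,B'),&y\le0.\end{cases}
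$$

*Proof.* On a small disc around $\lambda_j\in Z$, complete $g_0$ to an invertible matrix $(\iota,g_0)$ by constant columns. Write $f_0=\iota\tau_1+g_0\tau_2$. By (3), $a=h_0^\dagger\iota\,\tau_1$, and $h_0^\dagger\iota$ is invertible. So $\tau_1A^{-1}$ is a regular matrix times $B$. Up to a regular left factor, $X_0\Delta^{-1}e^{i\theta J}$ therefore equals
$$
T=\begin{pmatrix}B&0\\ C\tau_2A^{-1}e^{2i\theta}&1\end{pmatrix}.
$$
Replace $e^{2i\theta}$ by its Taylor polynomial at $\lambda_j$ of degree $p=\deg d_Z$. This changes $T$ only by a regular left factor. The polynomial is $O((t+|y|)^pe^{-2y\operatorname{Im}\lambda_j})$.

For $y\ge0$, apply Lemma 3 with $u'=\mathrm{diag}(B,1)$ and $K=T^{-1}u'$. If the error bound is not small, the claim is trivial. For $y\le0$, exchange the roles of $f$ and $g$. ∎

In particular, $S_\mu$ decays exponentially in $x$. Its matrix $X$ is $u_\mu$, and its transmission matrices are $B_\mu$ and $B'_\mu$.

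## 3. Solitons and radiation: the Potapov connection

### 3.1. The result

For $\xi\notin\Sigma$, let $U,V$ be the unitary matrices of Lemma 2 for the factors $A_\xi,C_\xi$. Define
$$
\gamma=V\,b(\xi)\,U^\dagger,\qquad N=-\frac1{2\pi}\ln(1-\gamma^\dagger\gamma),\qquad \alpha(\xi)=\frac{e^{i\pi/4}}{\sqrt{4\pi}}\,e^{\pi N/2}\,\Gamma(1-iN)\,\gamma^\dagger .\tag{16}
$$
Since $|\Gamma(1-i\nu)|^2=\pi\nu/\sinh\pi\nu$, we have $2\alpha\alpha^\dagger=N$. The radiation with amplitude $\alpha$ is
$$
\rho[\alpha]=t^{-1/2}\,e^{ix^2/4t}\,(8t)^{2i\alpha\alpha^\dagger}\alpha .
$$

**Theorem.** *Let $q$ solve (2) with $q(\cdot,0)\in H^{1,1}$, and let $\Xi\subset\mathbb R$ be closed and disjoint from $\Sigma$. Let $\mu$ run over the finitely many points of $\Xi$ that are real parts of eigenvalues. The estimates below hold as $t\to+\infty$, uniformly for $\xi=-x/4t\in\Xi$.*

* *(i) If $|x+4\mu t|\ge\ln^2t$ for all $\mu$, then*
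$$
q=\rho[\alpha(\xi)]+O(t^{-3/4}).
$$
*If also $xq(\cdot,0)\in L^1$, the error is $O(t^{-1}\ln t)$.*

* *(ii) If $|x+4\mu t|\le\ln^2t$, then, with $\rho=\rho[\alpha(\mu)]$ and $u=u_\mu(x,t,\mu)$,*
$$
q=S_\mu+u_{11}\,\rho\,u_{22}^\dagger-u_{12}\,\rho^\dagger u_{21}^\dagger+O(t^{-3/4}).
$$

* *(iii) Away from $\Sigma$ and the real parts of eigenvalues,*
$$
\partial_\xi A_\xi=\frac{2i\,\alpha\alpha^\dagger}{\lambda-\xi}\,A_\xi,\qquad \partial_\xi C_\xi=-\frac{2i\,\alpha^\dagger\alpha}{\lambda-\xi}\,C_\xi .\tag{17}
$$
*At each $\mu$ we have $A_{\mu-0}=B_\mu A_{\mu+0}$ and $C_{\mu+0}=B'_\mu C_{\mu-0}$. Also $A_{+\infty}=1$, $A_{-\infty}=a$, $C_{-\infty}=1$ and $C_{+\infty}=c$.*

* *(iv) If $\Sigma=\emptyset$, then, with $\Xi=\mathbb R$,*
$$
\Big\|q-\sum_\mu S_\mu-\rho[\alpha(-x/4t)]\Big\|_{L^2(dx)}=O(t^{-1/6}).
$$
*No other $H^{1,1}$ solution without spectral singularities has the same $\alpha$ and the same $S_\mu$.*

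For $\Sigma=\emptyset$ and $\mu_1<\dots<\mu_l$, part (iii) says that
$$
a=\mathcal P_{-\infty}^{\mu_1}\,B_{\mu_1}\,\mathcal P_{\mu_1}^{\mu_2}\cdots B_{\mu_l}\,\mathcal P_{\mu_l}^{\infty},\qquad \mathcal P_{s}^{s'}=\overset{\longrightarrow}{\prod_{s<\xi<s'}}\exp\frac{2i\,\alpha\alpha^\dagger(\xi)\,d\xi}{\xi-\lambda},\tag{18}
$$
with $\xi$ increasing from left to right. This is a multiplicative representation of Potapov's type [16], and each of its factors is an outgoing wave.

By compactness, it suffices to prove (i) and (ii) in the local setting of Section 2.2. In Sections 3.2–3.4, $U,V,\gamma$ refer to the local factors $A,C$, and $\alpha^\circ$ is the corresponding amplitude (16). Note that
$$
e^{2i\theta}=e^{4itz^2-ix^2/4t}.
$$

### 3.2. The local model

Put
$$
L(R)=\begin{pmatrix}1&0\\-Re^{2i\theta}&1\end{pmatrix},\qquad \tilde L(R)=\begin{pmatrix}1&-Re^{-2i\theta}\\0&1\end{pmatrix},
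$$
$$
R^0=Vz^{i\nu'}b(\xi)(-z)^{i\nu}U^\dagger,\qquad \tilde R^0=U(-z)^{-i\nu}b(\xi)^\dagger z^{-i\nu'}V^\dagger .
$$
We construct $P(\lambda)$, holomorphic in $\mathbb C_+$ and continuous up to $\mathbb R\setminus\{\xi\}$, with three properties:

* (P1) $P$ is uniformly bounded and $\det P=1$.
* (P2) $PL(R^0)$ is unitary for $z>0$, and $P\tilde L(\tilde R^0)$ is unitary for $z<0$.
* (P3) For $|\operatorname{Re}z|\le\operatorname{Im}z$ and $|z|\ge\eta$,
$$
P=1+\frac{P_1}z+O\Big(\frac1{t|z|^2}\Big),\qquad P_1=\frac12\begin{pmatrix}0&\rho[\alpha^\circ]\\-\rho[\alpha^\circ]^\dagger&0\end{pmatrix}.
$$

The matrices $U\nu U^\dagger$ and $V\nu'V^\dagger$ are the same function of $\gamma^\dagger\gamma$ and $\gamma\gamma^\dagger$ respectively. A singular value decomposition of $\gamma$ therefore splits the problem into $2\times2$ problems and a trivial block.

So let $\gamma\in[0,1)$ be a number, with $1-\gamma^2=e^{-2\pi\nu}$. Put
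$$
\zeta=\sqrt{8t}\,z,\qquad \gamma_t=\gamma\,(8t)^{-i\nu}e^{-ix^2/4t},\qquad \beta=\frac{e^{3\pi i/4+\pi\nu/2}\,\Gamma(1-i\nu)}{\sqrt{2\pi}}\,\bar\gamma_t ,
$$
so that $|\beta|^2=\nu$. In terms of parabolic cylinder functions, define
$$
Y=(Y_1,Y_2)=e^{-\pi\nu/4}\begin{pmatrix}D_{-i\nu}(e^{-3\pi i/4}\zeta)&-\beta e^{\pi i/4}D_{i\nu-1}(e^{-\pi i/4}\zeta)\\ \bar\beta e^{3\pi i/4}D_{-i\nu-1}(e^{-3\pi i/4}\zeta)&D_{i\nu}(e^{-\pi i/4}\zeta)\end{pmatrix},
$$
$$
P=Y\,\mathrm{diag}\big((-\zeta)^{i\nu}e^{i\zeta^2/4},\ \zeta^{-i\nu}e^{-i\zeta^2/4}\big).
$$

We use the following facts [22, Ch. 16]. First, $D_p'+\frac s2D_p=pD_{p-1}$ and $D_p'-\frac s2D_p=-D_{p+1}$. Second,
$$
D_p(s)=s^pe^{-s^2/4}\big(1+O(s^{-2})\big),\qquad |\arg s|<3\pi/4 .
$$
For $\pi/4<\pm\arg s<5\pi/4$ one adds to this the term
$$
-\frac{\sqrt{2\pi}}{\Gamma(-p)}\,e^{\pm i\pi p}s^{-p-1}e^{s^2/4}\big(1+O(s^{-2})\big).
$$

The expansions give the bound in (P1). They also give (P3), because $\rho[\alpha^\circ]=-2i\beta/\sqrt{8t}$. The recurrences give
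$$
Y'=\begin{pmatrix}-i\zeta/2&\beta\\-\bar\beta&i\zeta/2\end{pmatrix}Y .
$$
Hence $\det P$ is constant, and equal to $1$. Moreover $Y^\dagger Y$ is constant on $\mathbb R$. The limit $\zeta\to-\infty$ gives $|Y_1|=1$. The limit $\zeta\to+\infty$ gives $|Y_2|=1$ and
$$
Y_2^\dagger Y_1=\frac{\sqrt{2\pi}\,e^{3\pi i/4-\pi\nu/2}}{\Gamma(1+i\nu)}\,\bar\beta=\gamma_t .
$$
Up to unimodular factors, the columns of $PL(R^0)$ for $\zeta>0$ are $e^{\pi\nu}(Y_1-\gamma_tY_2)$ and $Y_2$. Those of $P\tilde L(\tilde R^0)$ for $\zeta<0$ are $Y_1$ and $e^{\pi\nu}(Y_2-\bar\gamma_tY_1)$. Both pairs are orthonormal, which proves (P2).

### 3.3. Comparison with the true solution

Put
$$
W=X\Delta^{-1},\qquad R=CbA^{-1},\qquad \tilde R=A\tilde bC^{-1}.
$$
Then $\det W=d_Z$. By (4) and (6),
$$
\begin{aligned}
WL(R)&=E\,(\hat h,g_0)\,e^{i\theta J}\,\mathrm{diag}(aA^{-1},\,C^{-1}),\\
W\tilde L(\tilde R)&=E\,(f_0,\hat k)\,e^{i\theta J}\,\mathrm{diag}(A^{-1},\,cC^{-1}).
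\end{aligned}\tag{19}
$$
The Schur functions $aA^{-1}$ and $C$ are unitary on $z>0$. Since $\det(aA^{-1})=d_Z\det C$, (9) shows that they have bounded inverses in the right quadrant outside the discs. They therefore continue analytically across $z>0$.

Thus the first matrix in (19) is smooth in the right quadrant, and is continuous and unitary on $z>0$, even at points of $\Sigma$. The second has the same properties on the left.

Let $\chi_0$ be a smooth step with $\chi_0=0$ on $[0,\frac12]$ and $\chi_0=1$ on $[1,\infty)$. Write $z=s+iv$ and put
$$
\ell=\min(v,\eta),\qquad \chi=\chi_0(|s|/\ell),\qquad u=u[WP^{-1}].
$$
Define
$$
\mathcal E=\begin{cases}W\,L\big(\chi(R-R^0)\big)\,P^{-1}u^{-1},&s\ge0,\\ W\,\tilde L\big(\chi(\tilde R-\tilde R^0)\big)\,P^{-1}u^{-1},&s\le0.\end{cases}
$$

Where $\chi<1$ we have $|s|<\eta$, so $\Delta^{-1}$ is bounded. On the discs $\chi=0$, and $\mathcal E$ is holomorphic by the choice of $u$. Where $\chi=1$ and $s>0$,
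$$
\mathcal E=[WL(R)]\,[PL(R^0)]^{-1}u^{-1},
$$
and similarly for $s<0$. Near infinity all factors in the definition of $\mathcal E$ are bounded.

Hence, for fixed $x,t$, the function $\mathcal E$ is bounded and locally Lipschitz in $\mathbb C_+$, with $\det\mathcal E=1$. By (19) and (P2) it is continuous and unitary on $\mathbb R\setminus\{\xi\}$. Its reflection is bounded and continuous on $\mathbb C\setminus\{\xi\}$.

In the right quadrant, (7) gives
$$
\omega:=\bar\partial\big(\chi(R-R^0)\big)=\chi\,C\,w\,(aA^{-1})+(\bar\partial\chi)(R-R^0).
$$
The support of $\bar\partial\chi$ lies in $\ell/2\le s\le\ell$, where (10) gives $R-R^0=O(v^{1/2})$. Therefore
$$
|\omega|\le|w|+\text{const}\cdot\ell^{-1}v^{1/2}\,\mathbf 1_{\{\ell/2\le s\le\ell\}} .
$$
By (3), the first block row of $W^{-1}$ is $(aA^{-1})^{-1}h^\dagger$. So
$$
\bar\partial\mathcal E=-e^{2i\theta}\,(gC^{-1}\omega,\ 0)\,P^{-1}u^{-1},\qquad
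\bar\partial(\mathcal E^{-1})=e^{2i\theta}\,uP\begin{pmatrix}0\\ \omega\,(aA^{-1})^{-1}h^\dagger\end{pmatrix}.
$$
By (5), (9) and (P1), both expressions are $O(|\omega|e^{-8tsv})$, *uniformly in $x$ and $t$*. The second one controls $\bar\partial\mathcal E$ in the mirror quadrant. The left quadrants are treated in the same way, with $f,k,\tilde w$ in place of $g,h,w$.

For $v<t^{-1/2}$ we use the $L^2$ bound on $w$ and Cauchy–Schwarz in $s$. For $v>t^{-1/2}$ we use $w=O(v^{-1/2})$. This gives
$$
\|\bar\partial\mathcal E\|_{L^1(\mathbb C)}\lesssim\int_0^{t^{-1/2}}\frac{dv}{\sqrt{tv}}+\int_{t^{-1/2}}^\infty\frac{dv}{t\,v^{3/2}}+\int_0^\infty v^{1/2}e^{-4tv\ell}\,dv\lesssim t^{-3/4}.\tag{20}
$$
If $xq(\cdot,0)\in L^1$, split at $v=1/t$ instead. Using $w=O(\min(1,v^{-1/2}))$ and the improved form of (10), the bound becomes $t^{-1}\ln t$. Let $\varepsilon_t$ denote whichever bound applies.

By continuity and boundedness, the distribution $\bar\partial\mathcal E$ has no part supported on $\mathbb R$. So $\mathcal E$ differs from the Cauchy transform of $\bar\partial\mathcal E$ by an entire function. That function has bounded averages over unit discs, and is therefore constant. Since $\mathcal E\to1$ along the line $s=0$,
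$$
\mathcal E(\lambda)=1+\frac1\pi\iint\frac{\bar\partial\mathcal E(\lambda')}{\lambda-\lambda'}\,d^2\lambda'.
$$
The set $|s|\le\eta/4$, $v\ge2\eta$ lies at distance at least $\eta/4$ from the support of $\bar\partial\mathcal E$. On this set
$$
X=\mathcal E\,u\,P\,\Delta,\qquad \mathcal E=1+O(\varepsilon_t).\tag{21}
$$
The part of the integral with $\operatorname{Im}\lambda'>v/2$ is exponentially small as $v\to\infty$. Hence $\lim\lambda(\mathcal E-1)=O(\varepsilon_t)$ along $s=0$, and
$$
q=2\,\big(u^{(1)}+P_1\big)_{12}+O(\varepsilon_t).\tag{22}
$$
If $Z=\emptyset$, this is (i).

### 3.4. The solitons

Let $Z\ne\emptyset$. In case (i) take
$$
u'=u[X_0\Delta^{-1}e^{i\theta J}],\qquad K=P .
$$
In case (ii) take
$$
u'=u_\mu,\qquad K=P\Delta\Delta_\mu^{-1}.
$$
In both cases $uKu'^{-1}$ is regular by (4).

By (P3), (11) and $P_1^\dagger=-P_1$, we have $K=1+P_1/z+O(t^{-1})$ on $\mathcal C$ in case (i). In case (ii) the remainder is $O(t^{-1}\ln^2t)$. Insert this in (15), and evaluate the integral by the residues at $\xi$ and at infinity:
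$$
\frac1{2\pi i}\oint_{\mathcal C}\frac{u'P_1u'^{-1}}{s-\xi}\,ds=P_1-u'(\xi)P_1u'(\xi)^\dagger .
$$
Up to the errors stated in the theorem, (22) becomes
$$
q=2\,\big(u'^{(1)}+u'(\xi)P_1u'(\xi)^\dagger\big)_{12}.\tag{23}
$$

If $x+4\mu t\ge\ln^2t$, then $\xi<\mu$, and Lemma 4 gives $u'=\mathrm{diag}(B,1)+O(t^{-2})$. The right side of (23) reduces to
$$
B(\xi)\rho[\alpha^\circ]=\rho[B(\xi)\alpha^\circ].
$$
By (12), passing from $A$ to $A_\xi$ replaces $U$ by $B(\xi)U$. So $B(\xi)\alpha^\circ=\alpha(\xi)$. On the other side of the soliton we obtain $\alpha^\circ B'(\xi)^\dagger=\alpha(\xi)$ in the same way. This proves (i).

In case (ii), $|\xi-\mu|\le t^{-1}\ln^2t$. The amplitude $\alpha^\circ$ is $\frac13$-Hölder and equals $\alpha(\mu)$ at $\xi=\mu$. Replacing $u_\mu(\xi)$ and $\alpha^\circ$ by their values at $\mu$ changes (23) by $O(t^{-5/6}\ln^2t)$. This proves (ii).

### 3.5. The ordered product and uniqueness

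Take $Z=\emptyset$, and fix $\lambda$ with $|\operatorname{Re}\lambda-\mu|\le\eta/8$ and $\operatorname{Im}\lambda\ge2\eta$. By (21),
$$
X_{11}=A_\xi+O(t^{-3/4}),\qquad X_{21}=-\frac{\rho^\dagger A_\xi}{2z}+O(t^{-3/4}).
$$
The Lax equation and (i) now give
$$
\partial_xX_{11}=iqX_{21}=-\frac{i\,\alpha\alpha^\dagger}{2t(\lambda-\xi)}\,A_\xi+O(t^{-5/4}).
$$
Integrate between two rays, using $dx=-4t\,d\xi$, and let $t\to\infty$. We obtain the first equation in (17), which extends to all $\lambda\in\mathbb C_+$ by analyticity. The second follows from $\partial_xX_{22}=iq^\dagger X_{12}$. The jumps and the limits at $\pm\infty$ follow from (11). This proves (iii).

Now let $\Sigma=\emptyset$. On $|x|\le t^{7/6}$, parts (i), (ii) and Lemma 4 bound the $L^2$ error by $O(t^{-3/4+7/12})=O(t^{-1/6})$. The estimate $\|xq\|_2=O(t)$, part (i) and Fatou's lemma give $\xi\alpha\in L^2$. Hence both $q$ and $\rho$ have norm $O(t^{-1/6})$ on $|x|>t^{7/6}$, where the solitons are negligible.

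Suppose finally that $q$ and $q'$ have the same $\alpha$ and $S_\mu$. Each $S_\mu$ determines $u_\mu$, $B_\mu$ and $B'_\mu$. By (iii), the two solutions have the same $A_\xi,C_\xi,a,c$, and therefore the same $U,V$. Since $N=2\alpha\alpha^\dagger$, (16) shows that they have the same $b$ on $\mathbb R$.

On $\mathbb R$ we have $X_0^\dagger X_0=\begin{pmatrix}1&b^\dagger\\ b&1\end{pmatrix}$, so $XX'^{-1}$ is unitary there. By (4) and (14), it is regular at every eigenvalue. It also tends to $1$ at infinity. Reflection and Liouville's theorem give $X=X'$, so $q=q'$. This proves (iv). ∎

The map $q\mapsto\bar q(x,-t)$ preserves (2) and sends $a(\lambda)$ to $\overline{a(-\bar\lambda)}$. The incoming waves therefore factorize the same matrices $a$ and $c$ in the opposite order. For pure vector solitons, such a refactorization is the known Yang–Baxter description of collisions [23]. It is remarked in [11] that the pairwise factorization of collisions does not persist in the presence of radiation. Formula (18) supplies the missing continuous factors.

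### 3.6. The spinor BEC

Let $q=q^T$ be $2\times2$. Then $\alpha$ is symmetric: apply (i) along a sequence of times for which $(8t)^{2i\alpha\alpha^\dagger}\to1$.

The solitons $S_\mu$ are symmetric too. With $\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, the Lax equation gives $c=a^T$ and
$$
X^T\sigma X=\begin{pmatrix}0&a^T\\-a&0\end{pmatrix}.
$$
The uniqueness in Lemma 1 gives $a=C_\mu^TB_\mu A_\mu$. By (14), the matrix
$$
(u_\mu^{T})^{-1}\begin{pmatrix}0&B_\mu^T\\-B_\mu&0\end{pmatrix}u_\mu^{-1}
$$
is then regular. It is rational and unitary on $\mathbb R$, so it equals $\sigma$. Its $(2,2)$ block at order $1/\lambda$ gives $S_\mu=S_\mu^T$.

Suppose that $Z=\{\lambda_1\}$, with $\lambda_1=\mu+i\kappa$, and that the order of this zero equals $r=\dim\ker X_0(\lambda_1)$. Let the columns of $\binom{y_1}{y_2}$ form a basis of this kernel. Put
$$
n_1=A_\mu(\lambda_1)\,y_1,\qquad n_2=C_\mu(\lambda_1)\,y_2,\qquad M=-i\,n_1(n_1^\dagger n_1)^{-1}n_2^\dagger .\tag{24}
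$$
Then $u_\mu$ is the single factor (13), with $\Pi$ projecting onto the columns of $e^{-i\theta(\lambda_1)J}\binom{n_1}{n_2}$.

The tail of $S_\mu$ at $x\to+\infty$ is proportional to $M$, so $M$ is symmetric. Write its Takagi decomposition as $M=\sum_{j\le r}m_je_je_j^T$, with $m_j>0$ and orthonormal $e_j$. Evaluating $S_\mu=-4i\kappa\Pi_{12}$ gives
$$
S_\mu=2\kappa\,e^{-2i\mu x-4i(\mu^2-\kappa^2)t}\sum_{j=1}^r\frac{e_je_j^T}{\cosh\big(2\kappa(x+4\mu t)-\ln m_j\big)} .
$$
There are three cases:

* $r=1$ gives a ferromagnetic soliton;
* $r=2$ with $m_1=m_2$ gives a polar soliton with a single sech profile;
* $r=2$ with $m_1\ne m_2$ gives a split polar soliton.

These are the one-soliton solutions of [1, 3]. Formula (24) determines which of them emerges from a given initial state, and with what spin and position. The factors $A_\mu,C_\mu$ contain the whole effect of the radiation and of the other solitons.

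Similarly, write $\alpha=\sum_js_je_je_j^T$ for the Takagi decomposition of the amplitude. The radiation is
$$
\rho=t^{-1/2}e^{ix^2/4t}\Big(s_1(8t)^{2is_1^2}\,e_1e_1^T+s_2(8t)^{2is_2^2}\,e_2e_2^T\Big).
$$
It consists of two oppositely polarized channels, each with its own logarithmic phase.

Both phases are needed. For $0<p_2<p_1<\frac12$, take
$$
\Phi_{\pm1}(x,0)=\tfrac12(p_1+p_2)\operatorname{sech}x,\qquad \Phi_0(x,0)=\tfrac12(p_1-p_2)\operatorname{sech}x .
$$
A constant rotation turns $q(x,0)$ into $\mathrm{diag}(p_1,p_2)\operatorname{sech}x$. By [24] there are no eigenvalues or spectral singularities, and $b(\xi)$ has singular values $\sin(\pi p_j)/\cosh\pi\xi$. Hence $s_1>s_2>0$ on every ray, and (i) gives
$$
4t\,|\Phi_0|^2=s_1^2+s_2^2-2s_1s_2\cos\big(2(s_1^2-s_2^2)\ln t+\varphi(\xi)\big)+o(1)
$$
with some real $\varphi(\xi)$. The rescaled population of the $m_F=0$ component has no limit. A leading term with one scalar logarithmic phase would force it to converge.

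## 4. Conclusions

We have extended the dressing construction for the spinor BEC from the zero background to arbitrary $H^{1,1}$ states, and to the matrix equation (2) of any size. On every ray outside a compact null set, the solution consists of pure solitons and radiation with up to $\min(m,n)$ logarithmic phases. The outgoing waves are read off from the velocity-ordered factorization of the transmission matrices. This gives a dynamical meaning to the matrix-valued integrals of motion discussed in [3].

The theorem says nothing about the rays $\xi\in\Sigma$, and it does not cover the two exceptional Hermitian symmetric spaces. We have shown that the outgoing data determine the solution when $\Sigma=\emptyset$, but we have not characterized which data occur.
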